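\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[top=1.2in,bottom=1.4in,left=1.3in,right=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\NC}{\mathcal{NC}_{\pitchfork}^\dagger}
\newcommand{\sm}{\smallsetminus}

\title{Automorphisms of the transverse fine graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Roux and Wolff showed that the homeomorphism group of a nonspherical
surface is the automorphism group of a fine graph of nonseparating curves.
We give a short, self-contained proof of their theorem, with no assumption of
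compactness or orientability. It rests on one criterion for triples of curves
and one induction on an intersection number.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and results}

Fine curve graphs, whose vertices are actual curves rather than isotopy
classes, were introduced by Bowden, Hensel and Webb~\cite{BHW} in order to
build quasi-morphisms on diffeomorphism groups of surfaces. In analogy with
Ivanov's theorem on the curve complex~\cite{Ivanov}, one expects their
automorphisms to come from homeomorphisms. Long, Margalit, Pham, Verberne and
Yao~\cite{LMPVY} confirmed this for closed orientable surfaces of genus at
least two. Their method has been adapted to closed nonorientable surfaces of
genus at least four by Kimura and Kuno~\cite{KK}, and to quasicircles by Booth,
Nolte and Verberne~\cite{BNV}.

Le Roux and Wolff~\cite{LW} obtained a statement that covers all
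{\em nonspherical} surfaces, that is, all surfaces $\Sigma$ which contain a
nonseparating simple closed curve. Say that two simple closed curves
{\em cross} if they have exactly one common point and are topologically
transverse there. The vertices of the graph $\NC(\Sigma)$ are the nonseparating
simple closed curves of $\Sigma$, and two of them are neighbors when they cross
or are disjoint. The purpose of this article is to give a simpler proof of the
main theorem of~\cite{LW}. We state it for two surfaces, which costs nothing.

\begin{theorem}[Le Roux--Wolff]\label{thm:main}
Let $\Sigma$ and $\Sigma'$ be connected nonspherical surfaces without boundary.
Every isomorphism $\NC(\Sigma)\to\NC(\Sigma')$ is induced by a unique
homeomorphism $\Sigma\to\Sigma'$. In particular, the action on curves
identifies $\Homeo(\Sigma)$ with $\Aut(\NC(\Sigma))$.
\end{theorem}

As far as we know, the original proof is the only one in the literature. Booth,
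Minahan and Shapiro~\cite{BMS} treat a closely related graph, but they proceed
by reduction to~\cite{LW} in genus one and to~\cite{LMPVY} in higher genus.

\subsection{Idea of the proof of Theorem~\ref{thm:main}}

Write $c\mapsto c'$ for the isomorphism. We consider the following property of
three vertices: {\em finitely many other vertices suffice to provide a neighbor
for each of their common neighbors.} It shows first that if $a$ and $b$ cross
at $x$, then $a'$ and $b'$ cross at some point $y$. It then gives the rule
\[ c\cap(a\cup b)=\{x\}\quad\Longrightarrow\quad y\in c', \]
whether or not $c$ is transverse to $a$ and $b$.

By this rule, we may replace $a$ with any curve that crosses $b$ at $x$ and
meets $a$ nowhere else, without changing $y$. Such replacements remove, one
after the other, the extra intersections of $a\cup b$ with a given polygonal
vertex $e$ through $x$. Hence $y\in e'$. Two such vertices are enough to
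certify that an arbitrary vertex $c$ avoids $x$, so $x\notin c$ implies
$y\notin c'$. The inverse isomorphism gives the converse, and $x\mapsto y$ is
the required map.

\subsection{Further comments}

Several ingredients come from~\cite{LW}, to which we refer with the numbering
of the arXiv version. The property above is their property $N$, with the
requirement that the three vertices form a clique, and a bound on the finite
set, removed. From them we also take the idea of proving it with curves made of
three subarcs and refuting it with a curve that visits all complementary
regions, the use of a $3$-clique to certify that a curve avoids a point, the
facts of Section~\ref{ssec:facts}, and the continuity argument of
Section~\ref{ssec:bij}. Our surgery is the classical one for arcs, as in
Hatcher~\cite{Hatcher} and in the unicorn paths of Hensel, Przytycki and
Webb~\cite{HPW}; it appears in~\cite{LW} too. No result on fine graphs is
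assumed below.

The simplification comes from three changes.
\begin{itemize}
\item We prove the criterion for a third curve that may meet the first two in
an arbitrary way. It then detects tangent configurations along with transverse
ones. This removes all of \cite[Section~2.4]{LW}, where one-sided curves,
inessential intersections and ``extra bouquets'' are recognized in turn.
\item The curve visiting all regions is read off a dual graph with three edges.
This replaces the analysis by intersection pattern and by sidedness in
\cite[Lemma~2.5]{LW}.
\item We perform surgery on a crossing pair, so that the curves stay
nonseparating automatically. A single induction then replaces the connectedness
of three arc graphs and its application in \cite[Sections~3.4 and~3.5]{LW}.
\end{itemize}
We do not discuss the graph of smooth curves, which is also studied
in~\cite{LW}.

\subsection{Organization of the article}

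Section~\ref{sec:triples} contains the criterion for triples of curves, and
Section~\ref{sec:proof} derives Theorem~\ref{thm:main} from it.

\section{Recognizing triples of curves}\label{sec:triples}

\subsection{Standard facts and conventions}\label{ssec:facts}

All curves are simple and closed, and all arcs are simple. Throughout, we fix
an isomorphism $\varphi\colon\NC(\Sigma)\to\NC(\Sigma')$ and write
$c'=\varphi(c)$.

We use two classical principles of surface topology. The first is that every
finite graph topologically embedded in a surface is piecewise linear (PL) for
some triangulation of the surface. This is a consequence of the triangulation
and Schoenflies theorems, for which see~\cite{Moise}. In particular such a
graph has regular neighborhoods, and two curves with a single common point
cross if and only if the two branches of one leave that point on opposite local
sides of the other. The second is {\em homogeneity}: the compactly supported
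homeomorphisms of a connected surface without boundary act transitively on
$n$-tuples of distinct points, for every $n$. The same holds for PL
homeomorphisms of a triangulated surface.

Recall also that a curve is nonseparating if and only if some curve crosses it.
Thus two curves that cross are always vertices of $\NC(\Sigma)$, and are
neighbors. By homogeneity, every point of $\Sigma$ is the crossing point of two
vertices.

\begin{fact}\label{fact:theta}
Let $w$ be an arc which meets a nonseparating curve $a$ exactly at its two
ends, and let $\alpha_1,\alpha_2$ be the two arcs of $a$ between these ends.
Then at least one of the curves $w\cup\alpha_1$, $w\cup\alpha_2$ is
nonseparating.
\end{fact}
\begin{proof}
Let $b$ cross $a$. The mod $2$ intersection numbers of $b$ with the two curves
add up to $1$, whereas a separating curve has intersection number $0$ with $b$.
\end{proof}

As in~\cite{LW}, a {\em necklace} is a triple of curves which pairwise cross,
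at three distinct points.

\begin{fact}\label{fact:necklace}
Any two curves $a,b$ that cross belong to a necklace. Hence every vertex
belongs to a necklace, and every PL vertex belongs to a PL necklace.
\end{fact}
\begin{proof}
If one of the two curves is one-sided, a small perturbation of it crosses both
$a$ and $b$ away from $a\cap b$. Otherwise $a$ and $b$ are a meridian and a
longitude of a one-holed torus, in which we take a curve of slope $1$ avoiding
$a\cap b$. These constructions, like that of a curve crossing a given vertex,
can be carried out with PL curves.
\end{proof}

\subsection{A property detecting common points}

For three distinct vertices $a,b,c$, we write $N(a,b,c)$ for the following
property.
\begin{quote}
{\em There is a finite set $F$ of vertices, containing none of $a,b,c$, such
that every common neighbor of $a$, $b$ and $c$ has a neighbor in $F$.}
\end{quote}
It involves only the graph, so $N(a,b,c)$ is equivalent to $N(a',b',c')$.

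\begin{proposition}\label{prop:N}
Let $a,b,c$ be distinct vertices.
\begin{enumerate}
\item If $a$ and $b$ cross at $p$, and $c$ meets both $a$ and $b$ but does not
contain $p$, then $N(a,b,c)$ holds.
\item If any two of $a,b,c$ have at most one common point, and $N(a,b,c)$
holds, then $a\cap b$, $a\cap c$ and $b\cap c$ are three distinct points.
\end{enumerate}
\end{proposition}

Note that the intersections with $c$ may be infinite in (1), and that no
transversality is assumed in (2). Before proving the proposition, we record its
consequences.

\begin{corollary}\label{cor:config}~
\begin{enumerate}
\item The maps $\varphi$ and $\varphi^{-1}$ preserve necklaces, crossing pairs
and disjoint pairs.
\item If $a$ and $b$ cross at $x$, and $c$ is a vertex with
$c\cap(a\cup b)=\{x\}$, then $c'$ contains the point $a'\cap b'$.
\end{enumerate}
\end{corollary}
\begin{proof}
By the proposition, the necklaces are exactly the $3$-cliques that satisfy $N$.
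By Fact~\ref{fact:necklace}, the crossing pairs are exactly the pairs contained
in a necklace. The disjoint pairs are the remaining edges. This proves (1).

In (2), Proposition~\ref{prop:N}(2) shows that $N(a,b,c)$ fails, so
$N(a',b',c')$ fails too. By (1), the curves $a'$ and $b'$ cross, and $c'$ meets
both. Proposition~\ref{prop:N}(1) then forces $c'$ to contain $a'\cap b'$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:N}}

\begin{proof}[Proof of (1)]
The sets $c\cap a$ and $c\cap b$ are disjoint, nonempty and closed in the
circle $c$. Hence $c$ contains two arcs $z_1,z_2$ with disjoint interiors, each
of which goes from $a$ to $b$ and meets $a\cup b$ only at its ends. Let $F$ be
the set of vertices, other than $a$ and $b$, contained in one of the two finite
graphs $a\cup b\cup z_i$. This set is finite. Every curve in either graph
passes through $p$, so $c\notin F$.

Let $d$ be a common neighbor of $a,b,c$. As $d$ meets $c$ at most once, it
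misses the interior of one of $z_1,z_2$, call it $z$, and it misses one of the
two ends $q\in a$ and $r\in b$ of $z$. By the symmetry between $a$ and $b$, we
may assume that $r\notin d$. As $d$ meets $b$ at most once, it misses the
interior of one of the two arcs of $b$ from $r$ to $p$, call it $\beta$. Then
$w=z\cup\beta$ is an arc from $q$ to $p$ whose interior is disjoint from $a$
and from~$d$.

Let $\alpha_1,\alpha_2$ be the arcs of $a$ between $p$ and $q$, and put
$f_j=w\cup\alpha_j$, so that $d\cap f_j\subset d\cap a$. If $d$ is disjoint
from $a$, it is disjoint from $f_1$ and $f_2$, and one of these lies in $F$ by
Fact~\ref{fact:theta}. Otherwise $d$ crosses $a$ at a point $s$. If $s$ is
interior to some $\alpha_j$, then $d$ crosses $f_j$. If $s$ is $p$ or $q$, then
$\alpha_1$ and $\alpha_2$ leave $s$ on opposite sides of $d$. One of them,
$\alpha_j$, leaves on the side opposite to $w$, and again $d$ crosses $f_j$. In
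both situations $f_j$ is nonseparating, so it is a neighbor of $d$ in $F$.
\end{proof}

\begin{proof}[Proof of (2)]
Suppose that the conclusion fails: either two of the curves are disjoint, or
all three have a common point. Then $a,b,c$ are the only curves contained in
the finite graph $K=a\cup b\cup c$.

Choose a small open arc in each of $a,b,c$, away from the intersection points,
and call these three arcs {\em gates}. Let $\Gamma$ be the dual graph, with one
vertex for each component of $\Sigma\sm K$ and, for each gate, one edge
(possibly a loop) joining the components on its two sides. Removing any two
gates from $K$ leaves a graph whose only cycle is one of $a,b,c$. This graph
does not separate $\Sigma$, because its regular neighborhood consists of a
regular neighborhood of that nonseparating curve, and possibly some disks.
Therefore any two of the three edges of $\Gamma$ suffice to connect all its
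vertices. So $\Gamma$ has one vertex, or has two vertices joined by at least
two edges, or is a triangle. In each case it has a cycle, of length $1$, $2$ or
$3$, which visits every vertex once.

Realize this cycle by a curve $d_0$, made of one arc in each component of
$\Sigma\sm K$ and passing transversely through the corresponding gates. It
crosses at least one of $a,b,c$, and is disjoint from those it does not cross.
Thus $d_0$ is a common neighbor of $a,b,c$ which meets every component of
$\Sigma\sm K$.

Now let $F$ be any finite set of vertices other than $a,b,c$. No $f\in F$ is
contained in $K$, so we can mark two points of $f\sm K$ for each $f$. By
homogeneity in each component of $\Sigma\sm K$, some homeomorphism supported in
$\Sigma\sm K$ takes $d_0$ to a curve $d$ through all the marked points. Then
$d$ is a common neighbor of $a,b,c$ with no neighbor in $F$. Hence $N(a,b,c)$
fails.
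\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Continuity of bijections preserving curves}\label{ssec:bij}

It will be enough to realize $\varphi$ by a bijection, thanks to the next
statement. It is \cite[Proposition~3.1]{LW}, and we include the argument for
completeness.

\begin{proposition}\label{prop:bij}
Let $h\colon\Sigma\to\Sigma'$ be a bijection such that $h$ and $h^{-1}$ send
vertices to vertices. Then $h$ is a homeomorphism.
\end{proposition}
\begin{proof}
By symmetry it suffices to show that $h$ is continuous. If it is not, there are
a sequence $x_n\to x$ and an open disk $V$ around $h(x)$ containing no
$h(x_n)$. Choose a vertex through $x$, and polar coordinates on a closed unit
disk centered at $x$ in which this vertex contains the radius $\theta=0$. After
extraction, $x_n=(r_n,\theta_n)$ with $1>r_1>r_2>\cdots$. Choose a continuous
function $\rho$ on $(0,1]$ with $\rho(1)=0$ and $\rho(r_n)=\theta_n$. The twist
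$(r,\theta)\mapsto(r,\theta+\rho(r))$, extended by the identity, takes our
vertex to a vertex $c$ containing every $x_n$.

Let $g$ be a homeomorphism supported in $V$ which sends a point of $V\sm h(c)$
to $h(x)$. The vertex $h^{-1}(g(h(c)))$ contains every $x_n$ and does not
contain $x$. This is impossible, since curves are closed sets.
\end{proof}

\subsection{Polygonal curves through a crossing point}

The following proposition extends Corollary~\ref{cor:config}(2) to curves that
meet $a\cup b$ at other points as well.

\begin{proposition}\label{prop:PL}
Fix a triangulation of $\Sigma$. Let $a$ and $b$ be curves which cross at $x$
and are PL in a neighborhood of $x$. Then for every PL vertex $e$ containing
$x$, the curve $e'$ contains the point $a'\cap b'$.
\end{proposition}

Its proof is given in Section~\ref{ssec:surgery}. We first deduce the theorem.

\subsection{Proof of Theorem~\ref{thm:main}}

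In the next lemma, no regularity is required of the curves.

\begin{lemma}\label{lem:incidence}
Let $a$ and $b$ cross at $x$, and let $y$ be the point where $a'$ and $b'$
cross. Then, for every vertex $c$,
\begin{equation}\label{eq:incidence}
x\in c\iff y\in c'. \tag{$*$}
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $x\notin c$. The union of $c$ with two short arcs of $a$ and $b$
around $x$ is a finite graph; choose a triangulation for which it is PL. By
Fact~\ref{fact:necklace} there is a PL necklace $\{c,e_1,e_2\}$. Since
$\Sigma\sm c$ is connected, we may apply a PL homeomorphism supported in
$\Sigma\sm c$ and assume that $e_1$ and $e_2$ cross at $x$.
Proposition~\ref{prop:PL} gives $y\in e_1'\cap e_2'$. But $\{c',e_1',e_2'\}$ is
a necklace by Corollary~\ref{cor:config}(1), so $y\notin c'$.

The same argument, applied to $\varphi^{-1}$ and the curves $a',b',c'$, shows
that $y\notin c'$ implies $x\notin c$.
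\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\in\Sigma$, and choose curves $a,b$ crossing at $x$. By
Lemma~\ref{lem:incidence}, some point $y\in\Sigma'$
satisfies~\eqref{eq:incidence} for all vertices $c$. There is only one such
point, since it has to lie in $a'\cap b'$; call it $h(x)$. The same
construction for $\varphi^{-1}$ shows that for every $y\in\Sigma'$, exactly one
$x\in\Sigma$ satisfies~\eqref{eq:incidence} for all $c$. Thus $h$ is a
bijection, and~\eqref{eq:incidence} says that $h(c)=c'$ for every vertex $c$.
By Proposition~\ref{prop:bij}, it is a homeomorphism. Finally, any
homeomorphism inducing $\varphi$ sends $a\cap b$ to $a'\cap b'$, hence is equal
to $h$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:PL}}\label{ssec:surgery}

Let $y$ be the point $a'\cap b'$. A {\em move} on the pair $(a,b)$ consists in
replacing $a$ with a curve $a_1$ which crosses $b$ at $x$ and meets $a$ only at
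$x$, or in doing the same with the roles of $a$ and $b$ exchanged. The curve
$a_1$ is a vertex because it crosses $b$. By Corollary~\ref{cor:config}, the
curves $a_1'$ and $b'$ cross at $y$. So moves do not change $y$, and we may
perform them freely.

We begin by putting the pair in general position. Following one side of the
open arc $a\sm\{x\}$ from end to end, we find a component of
$\Sigma\sm(a\cup b)$ that contains two of the four quadrants at $x$, lying on
opposite sides of $b$. Draw a PL curve that leaves $x$ through the first of
these quadrants, runs in this component, and returns to $x$ through the second,
in general position with respect to $e$. Replacing $a$ with this curve is a
move. After doing the same for $b$, we may assume that $a$ and $b$ are PL, and
that $e\sm\{x\}$ meets $a\cup b$ in a finite number $n$ of points, all
transverse.

We argue by induction on $n$. If $n=0$, then $y\in e'$ by
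Corollary~\ref{cor:config}(2). If $n>0$, follow $e$ from $x$ until it first
meets $a\cup b$ again. This gives an arc $\gamma$ from $x$ to a point
$p\neq x$, and by symmetry we may assume that $p\in a$. The two arcs of $a$
between $x$ and $p$ leave $x$ on opposite sides of $b$. Let $\alpha$ be the one
that leaves on the side opposite to $\gamma$. Then the curve
$\ell=\gamma\cup\alpha$ crosses $b$ at $x$; see Figure~\ref{fig:surgery}.

\begin{figure}[htb]
\begin{tikzpicture}[scale=1.15]
\draw[blue] (0,0)--(2,0);
\draw[blue,ultra thick] (-2.6,0)--(0,0);
\draw[blue,ultra thick] (2,0)--(4,0);
\draw[red] (0,-0.9)--(0,1.4) node[above]{$b$};
\draw[ultra thick] (0,0)--(1,0.8)--(2,0.8)--(2,0);
\draw (2,0)--(2,-0.9) node[right]{$e$};
\draw (0,0)--(-0.9,-0.9) node[left]{$e$};
\draw[dashed,thick] (-2.6,0.25)--(-0.8,0.25)--(0,0)--(0.85,1.05)
  --(2.25,1.05)--(2.25,0.25)--(4,0.25) node[right]{$a_1$};
\fill (0,0) circle (1.8pt) node[below right]{$x$};
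\fill (2,0) circle (1.8pt) node[below right]{$p$};
\node at (1.45,0.55) {$\gamma$};
\node[blue,below] at (1.1,0) {$a$};
\node[blue,below] at (3.3,0) {$\alpha$};
\node[blue,below] at (-1.9,0) {$\alpha$};
\end{tikzpicture}
\caption{The curve $\ell=\gamma\cup\alpha$ (thick) and the curve $a_1$
(dashed).}
\label{fig:surgery}
\end{figure}

Since $e$ is transverse to $a$ at $p$, the two branches of $a\cup e$ at $p$
that are not in $\ell$ lie on the same side of the open arc $\ell\sm\{x\}$.
Push this open arc slightly to its other side, keeping $x$ fixed, to obtain a
PL curve $a_1$. The only branches of the graph $a\cup b\cup e$ that leave
$\ell\sm\{x\}$ on this side are branches of $e$, one at each point where $e$
meets the interior of $\alpha$. Consequently $a_1$ meets $a\cup b$ only at $x$,
and it still crosses $b$ there, so replacing $a$ with $a_1$ is a move. Moreover
$a_1$ meets $e\sm\{x\}$ transversely, once for each point of $e$ in the
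interior of $\alpha$. As $p$ is not among these points, the move decreases $n$,
and the induction is complete. \qed

\end{document}
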